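\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Id}{\mathbb I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\e}{{\rm e}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Bernstein inequalities with the optimal logarithm\\[2pt] for geometrically mixing random matrices}

\bigskip\bigskip
{\bf Abstract.}
\end{center}

We prove a Bernstein inequality for sums of centered self-adjoint random matrices whose largest eigenvalues are bounded and whose strong mixing coefficients decay geometrically. It replaces the factor $(\log n)^2$ of Banna, Merlev\`ede and Youssef by $\log n$, has a smaller variance term, and does not require absolute regularity. For bounded real variables, and for bounded stationary absolutely regular matrices, we obtain the exact variance of the sum with the exact Gaussian constant. The remaining logarithm is necessary, even for pairwise independent signs.

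\section{Introduction}

Deviation bounds for the largest eigenvalue of a sum $S_n=X_1+\dots+X_n$ of $d\times d$ self-adjoint random matrices are a basic tool in high-dimensional probability. Most of them start from the inequality of Ahlswede and Winter \cite{AW},
\begin{equation}\label{chernoff}
\PP(\lmax(S_n)\ge x)\le \e^{-tx}\,\E\Tr \e^{tS_n},\qquad t>0 .
\end{equation}
For independent centered summands with $\lmax(X_i)\le M$, Tropp \cite{Tr} deduced that
\begin{equation}\label{tropp}
\PP(\lmax(S_n)\ge x)\le d\exp\Big(-\frac{x^2}{2\sigma^2+2xM/3}\Big),\qquad \sigma^2=\lmax(\E S_n^2).
\end{equation}

Under geometric mixing, the known bounds lose in both terms of the denominator. For bounded strongly mixing real variables, Merlev\`ede, Peligrad and Rio \cite{MPR} obtained a linear term of order $xM(\log n)^2$. They reduced it to $xM\log n\log\log n$ at the price of a variance term of order $nM^2$. Banna, Merlev\`ede and Youssef \cite{BMY} treated matrices whose coefficients of absolute regularity satisfy $\beta_k\le\e^{-c(k-1)}$. Writing $S_K=\sum_{i\in K}X_i$, their result is, for $n\ge2$,
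\begin{equation}\label{bmy}
\PP(\lmax(S_n)\ge x)\le d\exp\Big(-\frac{x^2/C}{nv^2+c^{-1}M^2+xM(\log n+c^{-1}\log^2 n)}\Big),
\end{equation}
where $v^2$ is the maximum of $\lmax(\E S_K^2)/|K|$ over nonempty $K\subset\{1,\dots,n\}$. Han and Li \cite{HL} adapted the proof to $\tau$-mixing matrices, again with a product of two logarithms.

More is known under additional structure. For real functions of geometrically ergodic Markov chains, Adamczak \cite{Ad} showed that one logarithm is sufficient and necessary, and Lema\'nczyk \cite{Le} obtained the asymptotic variance for general such chains. A single logarithm also appears in Tsirelson's work \cite{Ts} on real stationary ``splittable'' processes, where the Laplace transform is shown to be asymptotically Gaussian when $t\log n\to0$. For matrices, there are bounds without $\log n$ for Markov chains that have a spectral gap \cite{GLSS,NSW}, are $\psi$-mixing \cite{VS}, or are uniformly ergodic \cite{PXZ}. These results do not cover the class considered in \cite{BMY}.

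The purpose of this paper is to find the correct linear term for that class. It is $xM\gamma$, with $\gamma=1+c^{-1}\log(1+cn)$, and strong mixing is enough to obtain it. To our knowledge this is new even for $d=1$.

The proof departs from that of \eqref{bmy} in two places. In \cite{MPR,BMY}, the index set is partitioned into about $\log n$ Cantor-like sets, and this costs the second logarithm. We use a single Cantor-like set and average over its translates, which form a fractional cover in the sense of Janson \cite{Ja}. Next, we avoid coupling. Following the treatment of Markov chains in \cite{GLSS}, we use the multivariate Golden--Thompson inequality \cite{SBT} to pass to a product of random operators on a Hilbert space. Strong mixing decouples such products with no loss in the dimension.

We then ask whether the term $2\sigma^2$ of \eqref{tropp} can be kept exactly. This is delicate, because cancellations can make $\sigma^2$ much smaller than $nv^2$. We prove that it can, for all bounded strongly mixing real sequences and for bounded stationary absolutely regular matrices. The argument combines Tsirelson's chain of H\"older inequalities with a noncommutative John--Nirenberg inequality.

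Section \ref{s:main} states the results and Section \ref{s:app} applies them to two models. Sections \ref{s:one} and \ref{s:two} prove the upper bounds, and Section \ref{s:three} proves the lower bounds.

\section{Main Results}\label{s:main}

Let $(X_i)_{i\ge1}$ be self-adjoint random matrices of size $d$. For two $\sigma$-algebras, let
\[
\alpha(\mathcal A,\mathcal B)=\sup_{A\in\mathcal A,B\in\mathcal B}|\PP(A\cap B)-\PP(A)\PP(B)|,\quad
\beta(\mathcal A,\mathcal B)=\frac12\sup\sum_{i,j}|\PP(A_i\cap B_j)-\PP(A_i)\PP(B_j)|,
\]
the second supremum being over finite partitions $(A_i)\subset\mathcal A$ and $(B_j)\subset\mathcal B$. Let $\alpha_k$ and $\beta_k$ be the suprema over $j$ of these coefficients for $\mathcal A=\sigma(X_i,i\le j)$ and $\mathcal B=\sigma(X_i,i\ge j+k)$. Given $c>0$, we consider the conditions
\begin{align}
\alpha_k&\le\e^{-c(k-1)}\quad\text{for all }k\ge1,\label{alpha}\\
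\beta_k&\le\e^{-c(k-1)}\quad\text{for all }k\ge1.\label{beta}
\end{align}
The second implies the first.

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, $\Id$ for the identity and $\preceq$ for the semidefinite order. An interval is a set of consecutive integers. The letter $C$ denotes universal constants, which may change from line to line. Set
\[
\gamma=1+\frac{\log(1+cn)}{c},\qquad V=\max_{\mathcal P}\lmax\Big(\sum_{I\in\mathcal P}\E S_I^2\Big),
\]
where $\mathcal P$ ranges over the partitions of $\{1,\dots,n\}$ into intervals.

\begin{theorem}\label{t:one}
Assume \eqref{alpha}, and let the $X_i$ be square integrable with $\E X_i=0$ and $\lmax(X_i)\le M$ almost surely. Then for all $n\ge1$, $x>0$ and $\varepsilon\in(0,1]$,
\[
\PP(\lmax(S_n)\ge x)\le d\exp\Big(-\frac{x^2}{2(1+\varepsilon)V+C\varepsilon^{-2}xM\gamma}\Big).
\]
\end{theorem}

We have $\sigma^2\le V\le nv^2$ and $\gamma\le2+c^{-1}\log n$. So, up to the universal constant, the case $\varepsilon=1$ improves each term of \eqref{bmy} under a weaker hypothesis. For independent summands $V=\sigma^2$, and letting $c\to\infty$ gives \eqref{tropp} up to constants. Integrating the tail yields
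\[
\E\lmax(S_n)\le C\big(\sqrt{V\log(2d)}+M\gamma\log(2d)\big).
\]

For summands bounded in norm, the Gaussian term can be made exact.

\begin{theorem}\label{t:two}
Let $\E X_i=0$ and $\|X_i\|\le M$ almost surely. Assume one of the following:
\begin{itemize}
\item[(a)] $d=1$ and \eqref{alpha} holds;
\item[(b)] \eqref{beta} holds and $\E(X_iX_j)$ depends only on $j-i$.
\end{itemize}
Then, with $\sigma^2=\lmax(\E S_n^2)$, for all $n\ge1$ and $x>0$,
\begin{equation}\label{exact}
\PP(\lmax(S_n)\ge x)\le d\exp\Big(-\frac{x^2}{2\sigma^2+CxM\gamma}\Big).
\end{equation}
Under \eqref{beta} without the condition on $\E(X_iX_j)$, and if $\sigma>0$, inequality \eqref{exact} holds with $CW/\sigma^2$ in place of $C$, where
\[
W=\max_{\mathcal P}\Big\{\sum_{I\in\mathcal P}\|\E S_I^2\|-24M^2(1+c^{-1})^2(|\mathcal P|-1)\Big\}\in[\sigma^2,nv^2].
\]
\end{theorem}

Case (a) needs neither stationarity nor any growth of the variance, and it sharpens both inequalities of \cite{MPR} quoted above. The constant $2$ is optimal by the central limit theorem. We have not been able to remove the factor $W/\sigma^2$ for nonstationary matrices, nor to replace \eqref{beta} by \eqref{alpha} in (b).

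The last result shows that $\gamma$ has the right order.

\begin{theorem}\label{t:three}
Let $c>0$.
\begin{itemize}
\item[(i)] There is a sequence of pairwise independent symmetric signs satisfying \eqref{beta} such that
\[
\PP(S_n\ge x)\ge\exp\Big(-\frac{C(1+c)x}{\log n}\Big)\quad\text{for all $n\ge2$ and }\sqrt n\le x\le n .
\]
\item[(ii)] For each $n\ge2$ there is a strictly stationary centered real sequence, bounded by $1$ and satisfying \eqref{beta}, such that $nv^2\le2\gamma^2$ and
\[
\PP(S_n\ge k\gamma/3)\ge\tfrac1{16}(4k)^{-k}\quad\text{for all integers }1\le k\le n/(2\gamma).
\]
\end{itemize}
\end{theorem}

In (i) we have $\sigma^2=V=nv^2=n$. For fixed $c$, one sequence therefore attains the order of the exponent in Theorems \ref{t:one} and \ref{t:two} throughout the range $n/\log n\le x\le n$. In particular, Hoeffding's inequality fails under \eqref{beta}, whatever the constants.

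Part (ii) gives optimality jointly in $c$ and $n$. Suppose that, for some $K\ge1$ and $\Gamma>0$, that sequence satisfies $\PP(S_n\ge x)\le K\exp\{-x^2/(K(nv^2+c^{-1}+x\Gamma))\}$ for all $x>0$. Choose $k=k(K)$ such that $K\e^{-k^2/(30K)}<(4k)^{-k}/16$. If $n\ge2k\gamma$, then $cn\ge2$, so $c^{-1}\le\gamma^2$. Taking $x=k\gamma/3$ then forces $\Gamma>\gamma/k$.

\section{Applications}\label{s:app}

We begin with the modulated sums studied in \cite{BMY}. Let $(\zeta_i)$ be a real sequence with $|\zeta_i|\le1$. Let $(Y_i)$ be independent centered self-adjoint matrices with $\|Y_i\|\le M$, independent of $(\zeta_i)$.

\begin{corollary}
If $(\zeta_i)$ satisfies \eqref{alpha}, then for all $x>0$,
\[
\PP\Big(\lmax\Big(\sum_{i=1}^n\zeta_iY_i\Big)\ge x\Big)\le d\exp\Big(-\frac{x^2}{4\|\sum_{i=1}^n\E\zeta_i^2\,\E Y_i^2\|+CxM\gamma}\Big).
\]
\end{corollary}

\pf Conditioning on $(Y_i)$ shows that $X_i=\zeta_iY_i$ satisfies \eqref{alpha}. Since $\E X_iX_j=0$ for $i\ne j$, we have $V=\|\sum_i\E X_i^2\|$. Apply Theorem \ref{t:one} with $\varepsilon=1$. \epf

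Next, let $(\xi_i)$ be a strictly stationary sequence in $\mathbb R^d$ with $|\xi_i|^2\le M$. Put $\Sigma=\E\xi_1\xi_1^T$ and $\widehat\Sigma=n^{-1}\sum_{i\le n}\xi_i\xi_i^T$.

\begin{corollary}
If $(\xi_i)$ satisfies \eqref{beta}, then for all $x>0$,
\[
\PP(\|\widehat\Sigma-\Sigma\|\ge x)\le2d\exp\Big(-\frac{x^2}{2\|\E(\widehat\Sigma-\Sigma)^2\|+CxM\gamma/n}\Big).
\]
\end{corollary}

\pf Apply Theorem \ref{t:two}(b) to $\pm(\xi_i\xi_i^T-\Sigma)$, which have norm at most $M$. \epf

\section{Proof of Theorem \ref{t:one}}\label{s:one}

By homogeneity, we take $M=1$ in the rest of the paper. We first collect some tools, then bound the Laplace transform on the translates of a Cantor-like set, and finally average these bounds.

\subsection{Preliminary materials}\label{s:prelim}

The function $A\mapsto\log\Tr\e^A$ is convex and nondecreasing on self-adjoint matrices. If $Y$ is centered and $\lmax(Y)\le b$, the corresponding scalar inequalities give
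\begin{equation}\label{block}
\Id\preceq\E\e^{tY}\preceq\Id+\frac{t^2}{2(1-tb)}\E Y^2,\qquad0<t<1/b .
\end{equation}

\begin{lemma}\label{l:tail}
Let $w\ge\sigma^2$, $B>0$ and $0\le\delta<1$. Suppose that
\[
\log\E\Tr\e^{tS_n}\le\log d+\delta+\frac{t^2(w+B^2)}{2(1-Bt)}\quad\text{for }0<t<1/B .
\]
Then $\PP(\lmax(S_n)\ge x)\le d\,\e^{-(1-\delta)u}$ for all $x>0$, where $u=x^2/(2w+4Bx)$.
\end{lemma}

\pf If $u\le1$, Markov's inequality for $\Tr(S_n+(w/x)\Id)^2$ bounds the probability by $dw/(w+x^2)\le d/(1+2u)\le d\e^{-u}$. If $u>1$, then $x>B$, and \eqref{chernoff} with $t=x/(w+B^2+Bx)$ bounds it by $d\e^{\delta-u}\le d\e^{-(1-\delta)u}$. \epf

Applying \eqref{block} to $S_n$ and using this lemma, we get
\begin{equation}\label{trivial}
\PP(\lmax(S_n)\ge x)\le d\exp\big(-x^2/(2\sigma^2+4nx)\big).
\end{equation}
In proving Theorems \ref{t:one} and \ref{t:two} we may thus assume $n>2\gamma$, which implies $cn>1$. We fix
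\begin{equation}\label{defg}
\ell=\lceil\log_2(1+cn)\rceil,\quad g=\lceil40\ell/c\rceil,\qquad\text{so that}\quad g\le120\gamma,\quad1+n/g\le2^\ell .
\end{equation}

The next lemma is the inequality of Sutter, Berta and Tomamichel \cite[Corollary 3.3]{SBT} for the Hilbert--Schmidt norm, followed by Jensen's inequality.

\begin{lemma}\label{l:sbt}
Let $f_0$ be the probability density $f_0(y)=\frac\pi2(1+\cosh\pi y)^{-1}$ on $\mathbb R$. For all self-adjoint $H_1,\dots,H_m$,
\[
\Tr\e^{H_1+\dots+H_m}\le\int_{\mathbb R}\big\|\e^{(1+{\rm i}y)H_1/2}\cdots\e^{(1+{\rm i}y)H_m/2}\big\|_2^2\,f_0(y)\,dy .
\]
\end{lemma}

We shall use Ibragimov's inequality \cite{Ib} for real variables, $|{\rm Cov}(\xi,\xi')|\le4\alpha(\sigma(\xi),\sigma(\xi'))\|\xi\|_\infty\|\xi'\|_\infty$. Its extension to Hilbert spaces is due to Dehling and Philipp \cite{DP}. We need it in the following form.

\begin{lemma}\label{l:cov}
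Let $F,G$ be random operators on a finite-dimensional Hilbert space, with $\|F\|\le a$ and $\|G\|\le b$. Then $\|\E(FG)-\E F\,\E G\|\le8ab\,\alpha(\sigma(F),\sigma(G))$.
\end{lemma}

\pf By scaling and approximation, assume that $a=b=1$ and that $F,G$ take finitely many values $F_i,G_j$, on events $A_i,B_j$. Put $m_{ij}=\PP(A_i\cap B_j)-\PP(A_i)\PP(B_j)$. Ibragimov's inequality gives $|\sum m_{ij}s_is'_j|\le4\alpha$ for all signs $s_i,s'_j$. Grothendieck's inequality, whose real constant is less than $2$ \cite{Kr}, then gives $|\sum m_{ij}\operatorname{Re}\langle F_i^*x,G_jy\rangle|\le8\alpha$ for all unit vectors $x,y$. \epf

The last lemma normalizes the factors in Lemma \ref{l:sbt}. It is what allows the sum over blocks to stay inside $\lmax$ in the definition of $V$.

\begin{lemma}\label{l:schur}
Let $Y$ be a centered self-adjoint random matrix with $\lmax(Y)\le1$, and let $\operatorname{Re}z=1/2$. Put $Q=\E\e^Y$ and $U=Q^{-z/2}\e^{zY}Q^{-z/2}$. The operator $T:A\mapsto UAU^*$ on $(\mathbb C^{d\times d},\|\cdot\|_2)$ satisfies $\|T\|\le\e$ and $\|\E T\|\le1$.
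\end{lemma}

\pf Since $Q\succeq\Id$, we have $\|T\|\le\|U\|^2\le\e$. Let $\Phi=\E T$. As $z+\bar z=1$,
\[
\Phi(Q^{1/2})=Q^{-z/2}(\E\e^Y)Q^{-\bar z/2}=Q^{1/2},
\]
and likewise $\Phi^*(Q^{1/2})=Q^{1/2}$. So $\Psi=\Phi^*\Phi$ fixes $Q^{1/2}$, and it preserves the semidefinite order. For self-adjoint $A$ and every $m$, it follows that $-\|A\|Q^{1/2}\preceq\Psi^m(A)\preceq\|A\|Q^{1/2}$. The self-adjoint operator $\Psi$ thus has bounded powers, and $\|\Phi\|^2=\|\Psi\|\le1$. \epf

\subsection{A key result}

\begin{proposition}\label{p:key}
For every integer $L\ge g$, there is a finite family $(K^{(s)})_{0\le s<N}$ of subsets of $\{1,\dots,n\}$ with the following properties. Every point of $\{1,\dots,n\}$ belongs to the same proportion $p\ge L/(L+5g)$ of these sets. For every $s$ and $0<t<1/L$,
\[
\log\E\Tr\exp(tS_{K^{(s)}})\le\log d+2^{-\ell}+\frac{t^2V}{2(1-tL)} .
\]
\end{proposition}

\subsubsection{A Cantor-like set and its translates}

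Start from $K_0=\{1,\dots,L\}$ and $N_0=L$. For $0\le j\le\ell$, put
\[
g_j=g+\lceil2^{j+1}/c\rceil,\qquad K_{j+1}=K_j\cup(K_j+N_j+g_j),\qquad N_{j+1}=2N_j+g_j .
\]
Thus $K_{j+1}\subset\{1,\dots,N_{j+1}\}$ consists of two copies of $K_j$ separated by $g_j$ integers. Let $N=N_\ell+g_\ell$. Then
\[
n\le2^\ell L\le N\le2^\ell L+\sum_{j=0}^\ell2^{\ell-j}g_j\le2^\ell\Big(L+2(g+1)+\frac{2(\ell+1)}c\Big)\le2^\ell(L+5g).
\]
For $0\le s<N$, define $K^{(s)}=(K_{\ell+1}-s)\cap\{1,\dots,n\}$. In $\{1,\dots,2N\}$, the set $K_{\ell+1}$ coincides with the periodic set $K_\ell+N\mathbb Z$. Hence each $i\le n$ lies in $K^{(s)}$ for exactly $2^\ell L$ values of $s$. This gives the first property, with $p=2^\ell L/N$.

\subsubsection{A decoupling lemma}

Fix $s$ and put $m=2^{\ell+1}$. List from left to right the $m$ intervals of length $L$ that form $K_{\ell+1}-s$. Let $I_1,\dots,I_m$ be their intersections with $\{1,\dots,n\}$, some of which may be empty.

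\begin{lemma}\label{l:dec}
For $k\le m$, let $T_k$ be a $\sigma(X_i,i\in I_k)$-measurable operator on a fixed finite-dimensional Hilbert space, with $\|T_k\|\le\e$ and $\|\E T_k\|\le1$. Then $\|\E(T_1\cdots T_m)\|\le\exp(2^{-\ell})$.
\end{lemma}

\pf Let $r_j=\max_i\|\E(T_{i2^j+1}\cdots T_{(i+1)2^j})\|$ and $\eta=8\e^{-40\ell}$. The two halves of a product of this form with $2^{j+1}$ factors are separated by at least $g_j$ indices. By Lemma \ref{l:cov},
\[
r_{j+1}\le r_j^2+8\exp(2^{j+1}-cg_j)\le r_j^2+\eta .
\]
Since $r_0\le1$, induction gives $r_j\le(1+\eta)^{2^j-1}$. Finally, $m\eta\le2^{-\ell}$. \epf

\subsubsection{Proof of Proposition \ref{p:key}}

Let $Y_k=tS_{I_k}$ and $Q_k=\E\e^{Y_k}$. We have $\log Q_k\preceq Q_k-\Id$, and the nonempty $I_k$ can be completed into a partition into intervals. So \eqref{block} gives
\begin{equation}\label{comp}
\sum_k\log Q_k\preceq\frac{t^2V}{2(1-tL)}\,\Id .
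\end{equation}
Apply Lemma \ref{l:sbt} to the $3m$ matrices $-\frac12\log Q_k,\ Y_k,\ -\frac12\log Q_k$, for $k=1,\dots,m$, in this order. Let $U_k,T_k$ be associated with $Y_k$ and $z=(1+{\rm i}y)/2$ as in Lemma \ref{l:schur}. The squared norm in the integral is
\[
\|U_1\cdots U_m\|_2^2=\langle\Id,T_1\cdots T_m(\Id)\rangle .
\]
By Lemmas \ref{l:schur} and \ref{l:dec}, its expectation is at most $d\exp(2^{-\ell})$ for every $y$. Therefore
\[
\E\Tr\exp\Big(tS_{K^{(s)}}-\sum_k\log Q_k\Big)\le d\exp(2^{-\ell}),
\]
and \eqref{comp} completes the proof. \epf

\subsection{End of the proof of Theorem \ref{t:one}}

Let $\delta=\varepsilon/6$. By \eqref{trivial} we may assume $n>2\gamma/\delta$. Then $cn>2\delta^{-1}\log2$, so $2^{-\ell}\le\delta$. Take $L=\lceil5g/\delta\rceil$ in Proposition \ref{p:key}. Then $1/p\le1+\delta$ and
\[
S_n=\frac1N\sum_{s=0}^{N-1}\frac1p\,S_{K^{(s)}} .
\]
Put $B=2L/\delta\le C\varepsilon^{-2}\gamma$. For $0<t<1/B$ we have $tL/p\le\delta$, and the convexity of $\Tr\exp$ yields
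\[
\log\E\Tr\e^{tS_n}\le\log d+\delta+\frac{t^2w}2,\qquad w=\frac{(1+\delta)^2}{1-\delta}V .
\]
Since $(1+\delta)^2/(1-\delta)^2\le1+\varepsilon$, the theorem follows from Lemma \ref{l:tail}. \epf

\section{Proof of Theorem \ref{t:two}}\label{s:two}

In this section $\E X_i=0$, $\|X_i\|\le1$, and either \eqref{beta} holds, or $d=1$ and \eqref{alpha} holds. We keep the notation \eqref{defg}. We put $\tau=1+1/c\le2g$ and $a_J=\E S_J^2$. All intervals lie in $\{1,\dots,n\}$.

Each cut of the index set may destroy a cancellation and create variance. We must therefore use few blocks, and these may be very long. The key step, Proposition \ref{p:jn}, shows that a long block of small variance behaves like a bounded summand.

\subsection{Preliminary materials}

Under \eqref{beta} we use the maximal coupling of Goldstein and Berbee \cite{Go,Be}; see also \cite[Chapter 5]{Rio}. For each $j$, on an enlarged space, there is a copy $(X_i^*)_{i>j}$ of $(X_i)_{i>j}$, independent of $(X_i)_{i\le j}$, such that
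\begin{equation}\label{coupling}
\PP(X_i^*\ne X_i\text{ for some }i\ge j+k)\le\beta_k\quad\text{for all }k\ge1 .
\end{equation}
Let $\mathcal F\subset\sigma(X_i,i\le j)$, and let $A$ be a $\sigma(X_i,i\ge j+k)$-measurable matrix with $\|A\|\le b$. By \eqref{coupling}, or by Ibragimov's inequality when $d=1$,
\begin{equation}\label{cond}
\E\|\E(A|\mathcal F)-\E A\|\le4b\,\e^{-c(k-1)} .
\end{equation}

\begin{lemma}\label{l:add}
Let $r\in\{2,3\}$, and let $D$ be a scalar- or matrix-valued $r$-linear map with $\|D(A_1,\dots,A_r)\|\le\prod\|A_i\|$. Put $\mu(J)=\E D(S_J,\dots,S_J)$. For adjacent intervals $J_1,J_2$, the norm of $\mu(J_1\cup J_2)-\mu(J_1)-\mu(J_2)$ is at most $8\tau^2$ if $r=2$, and at most $288\tau^3$ if $r=3$.
\end{lemma}

\pf The difference is the sum of $\E D(X_{i_1},\dots,X_{i_r})$ over the tuples that meet both intervals. Let $q$ be the largest spacing between consecutive ordered indices of such a tuple. As $r\le3$, this spacing isolates one centered variable. By \eqref{coupling} or Ibragimov's inequality, the term has norm at most $4\e^{-c(q-1)}$. For given $q$ there are at most $2q$ pairs and $36q^2$ triples. Finally, $\sum_qq\e^{-c(q-1)}\le\tau^2$ and $\sum_qq^2\e^{-c(q-1)}\le2\tau^3$. \epf

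In particular, if an interval $J$ is partitioned into intervals $J_1,\dots,J_m$, then
\begin{equation}\label{varadd}
\Big\|a_J-\sum_{k=1}^ma_{J_k}\Big\|\le8\tau^2(m-1).
\end{equation}
This gives $W=\sigma^2$ in case (a). In case (b), write $\E X_iX_j=\Gamma_{j-i}$ and $\Gamma=\sum_{k\in\mathbb Z}\Gamma_k$. Then $\|a_J-|J|\Gamma\|\le\sum_k|k|\,\|\Gamma_k\|\le8\tau^2$. For a partition $\mathcal P$ with $m\ge2$ elements, we get
\[
\sum_{I\in\mathcal P}\|a_I\|\le n\|\Gamma\|+8\tau^2m\le\sigma^2+8\tau^2(m+1)\le\sigma^2+24\tau^2(m-1),
\]
so again $W=\sigma^2$. The case $\sigma=0$ is trivial. It therefore suffices to prove \eqref{exact} with the constant $CW/\sigma^2$.

For a bounded self-adjoint random matrix $Y$ and $b>0$, define
\[
\Lambda(Y)=\sup\big\{\log\E\Tr\e^{H+Y}:\ H=H^*\text{ deterministic},\ \Tr\e^H=1\big\},\qquad\Lambda_b(Y)=b\Lambda(Y/b).
\]
The functional $\Lambda$ depends only on the law of $Y$ and vanishes at $0$. It is convex, by H\"older's inequality, and subadditive over independent summands, by conditioning. The choice $H=-(\log d)\Id$ and the Golden--Thompson inequality give
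\[
\log\E\Tr\e^Y-\log d\le\Lambda(Y)\le\log\|\E\e^Y\| .
\]
By convexity, $\Lambda_b(Y)$ is nonincreasing in $b$, and for arbitrary $Y,Y'$,
\begin{equation}\label{holder}
\Lambda_{b+h}(Y+Y')\le\Lambda_b(Y)+\Lambda_h(Y').
\end{equation}
The next lemma is a version of the splitting property of \cite{Ts}, where it is also iterated by means of H\"older's inequality.

\begin{lemma}\label{l:split}
Let $J$ be the union of adjacent intervals $J_1,J_2$. On a suitable space we can write $S_J=S'+R$, where $S'$ is distributed as the sum of independent copies of $S_{J_1}$ and $S_{J_2}$, and
\[
\Lambda_h(\pm R)\le\min(11g,\,242g^2/h)\quad\text{for all }h\ge10/c .
\]
\end{lemma}

\pf Let $J_1$ precede $J_2$. We first construct a coupling such that
\begin{equation}\label{Rtail}
\PP(\|R\|>5k)\le\e^{-c(k-g)}\quad\text{for all integers }k\ge g .
\end{equation}
Under \eqref{beta}, take $S'=S_{J_1}+\sum_{i\in J_2}X_i^*$. Then $\PP(\|R\|>2k)\le\e^{-ck}$ by \eqref{coupling}.

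When $d=1$, let $F$ and $G$ be the distribution functions of $S_J$ and $S'$. Realize these variables as $F^{-1}(U)$ and $G^{-1}(U)$, with $U$ uniform. Fix $k\ge g$. Let $A=k\lfloor S_{J_1}/k\rfloor$, and let $T$ be $S_{J_2}$ with its first $k$ terms deleted. Then $|S_J-A-T|\le2k$, and $A$ takes at most $2n/k+2\le2^{\ell+1}$ values. By \eqref{alpha}, making $A$ and $T$ independent changes the distribution function of $A+T$ by at most $2^{\ell+1}\e^{-ck}$. Consequently, for every $x$,
\[
\PP(S_J\le x,\ S'>x+4k)=(F(x)-G(x+4k))_+\le2^{\ell+1}\e^{-ck}.
\]
Sum over the possible values $x$ of $k\lceil S_J/k\rceil$, and then exchange the roles of $S_J$ and $S'$. This gives $\PP(|R|>5k)\le2^{2\ell+3}\e^{-ck}$, and \eqref{Rtail} follows.

By \eqref{Rtail}, $\PP(\|R\|>10g+5y)\le\e^{-cy}$ for all $y\ge0$. Hence, for $h\ge10/c$,
\[
\E\e^{\|R\|/h}\le\frac{\e^{10g/h}}{1-5/(ch)}\le\e^{11g/h}.
\]
This proves the bound $11g$, which is the smaller one when $h\le11g$. For $h\ge11g$, expand the exponential and use $\E R=0$ to get $\|\E\e^{\pm R/h}\|\le1+(11g/h)^2(\e-1)$. \epf

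We also need a form of the noncommutative John--Nirenberg inequality of Junge and Musat \cite{JM} that allows an arbitrary initial matrix $H$. We prove it with Cuculescu's projections \cite{Cu}, along the lines of the good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu \cite{JOW}. Below, $\E_k$ denotes conditional expectation at time $k$.

\begin{lemma}\label{l:jn}
Let $D_1,\dots,D_m$ be self-adjoint martingale differences with $\|D_j\|\le1$ and $\E_k\sum_{j>k}D_j^2\preceq\Id$ for $0\le k<m$. Then $\Lambda(\frac14\sum_jD_j)\le\log25$.
\end{lemma}

\pf Fix a self-adjoint $H$ and let $Y_k=H+\sum_{j\le k}D_j$. Given $\lambda\in\mathbb R$, put $q_{-1}=\Id$. For $k\ge0$, let $p_k$ be the spectral projection of $q_{k-1}(Y_k-\lambda\Id)q_{k-1}$ for $(0,\infty)$, and let $q_k=q_{k-1}-p_k$. Set
\[
A_k=q_k(Y_k-\lambda\Id)q_k\preceq0,\qquad P_k=p_k(Y_k-\lambda\Id)p_k\succeq0,\qquad\nu(\lambda)=\E\Tr(\Id-q_m).
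\]
Then $P_0=(H-\lambda\Id)_+$, and $A_k+P_k=A_{k-1}+q_{k-1}D_kq_{k-1}$ for $k\ge1$. Compressing this identity by $p_k$ gives $P_k\preceq p_k$ for $k\ge1$. Summing it over $k$ then gives
\begin{equation}\label{major}
Y_k-\lambda\Id\preceq\Id+G_k,\qquad G_k=(H-\lambda\Id)_++\sum_{j=1}^k(D_j-q_{j-1}D_jq_{j-1}).
\end{equation}
The sequence $(G_k)$ is a martingale. We have $\|D-qDq\|_2^2\le2\Tr((\Id-q)D^2)$ for any projection $q$, and $\Id-q_{j-1}=\sum_{k<j}p_k$. So
\[
\E\|G_m\|_2^2\le\Tr(H-\lambda\Id)_+^2+2\sum_k\E\Tr\Big(p_k\sum_{j>k}D_j^2\Big)\le\Tr(H-\lambda\Id)_+^2+2\nu(\lambda).
\]
Let $p'_k,q'_k$ be the projections at level $\lambda+4$. By \eqref{major}, $3\Tr p'_k\le\Tr(p'_kG_k)$. Summing and using the martingale property,
\[
3\nu(\lambda+4)\le\E\Tr((\Id-q'_m)G_m)\le\big(\nu(\lambda+4)\,\E\|G_m\|_2^2\big)^{1/2}.
\]
Thus $9\nu(\lambda+4)\le\Tr(H-\lambda\Id)_+^2+2\nu(\lambda)$.

The integral $\mathcal J=\frac14\int_{\mathbb R}\e^{\lambda/4}\nu(\lambda)\,d\lambda$ is finite, since $\nu\le d$ and $\nu$ vanishes for large $\lambda$. Integrating the last inequality gives $(9/\e-2)\mathcal J\le32\Tr\e^{H/4}$. As $A_m\preceq0$, the matrix $Y_m$ has at most $\Tr(\Id-q_m)$ eigenvalues above $\lambda$. Hence $\E\Tr\e^{Y_m/4}\le\mathcal J\le25\Tr\e^{H/4}$. \epf

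\subsection{A key result for blocks of small variance}

\begin{proposition}\label{p:jn}
Let $s\ge g$, and let $I$ be an interval such that $\|a_J\|\le s^2$ for all intervals $J\subset I$. Then $\Lambda(\pm S_I/(80s))\le4$.
\end{proposition}

\pf By symmetry we treat the sign $+$.

\smallskip
\noindent{\it Step 1: martingale approximation.} We show that for every interval $J\subset I$ there is a bounded $Z$ with
\begin{equation}\label{approx}
\Lambda(Z/(40s))\le\log25,\qquad\PP(\|S_J-Z\|>g)\le\e^{-33\ell}.
\end{equation}
Cut $J$ into $m\le2^\ell$ consecutive blocks of length $g$, the last one possibly shorter. Let $B_1,\dots,B_m$ be the block sums, with $B_k=0$ for $k>m$, and use their natural filtration. Put $T_k=\sum_{j\ge k+2}B_j$, so that $\|T_k\|\le mg$. Let $\chi_k$ be the indicator of the event that
\[
\|\E_jT_j\|\le g\quad\text{and}\quad\|\E_jT_j^2\|\le s^2+g^2\qquad\text{for all }0\le j\le k .
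\]
Then $\chi_0=1$. By \eqref{cond} and Markov's inequality, $\PP(\chi_m=0)\le8m^3\e^{-cg}$.

The martingale differences of $S_J$ are
\[
D_k=B_k+\E_k(B_{k+1}+T_k)-\E_{k-1}(B_k+T_{k-1}).
\]
They satisfy $\|D_k\|\le2mg$ and $\|\chi_kD_k\|\le5g$. Let $\widetilde D_k=\chi_kD_k-\E_{k-1}(\chi_kD_k)$ and $Z=\sum_k\widetilde D_k$. Then $\|\widetilde D_k\|\le10s$ and
\[
\E_k\sum_{j>k}\widetilde D_j^2\preceq\chi_k\E_k\sum_{j>k}D_j^2\preceq\chi_k\E_k(B_{k+1}+T_k)^2\preceq6s^2\Id .
\]
Lemma \ref{l:jn} gives the first part of \eqref{approx}. The second follows from
\[
\E\|S_J-Z\|\le2\sum_k\E\|(1-\chi_k)D_k\|\le32m^5g\,\e^{-cg}\le g\,\e^{-33\ell}.
\]

\noindent{\it Step 2: the exceptional event.} Put $h=20s/\ell\ge10/c$ and $b_j=40s+2jh$. We prove by induction on $0\le j\le\ell$ that
\[
\Lambda(S_J/b_j)\le\log27\quad\text{for all intervals $J\subset I$ with }|J|\le2^jg .
\]
The case $j=0$ is clear, and the case $j=\ell$ implies the proposition.

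Let $|J|\le2^{j+1}g$, $b'=b_j+h$ and $b=b_{j+1}$. Split $J$ into two intervals of length at most $2^jg$. Lemma \ref{l:split}, \eqref{holder} and the induction hypothesis give
\[
\Lambda_{b'}(S_J)\le2b_j\log27+11g\le7b .
\]
Let $\Tr\e^H=1$ and $E=\{\|S_J-Z\|>g\}$. With $\theta=h/b\ge1/(4\ell)$, we have $H+S_J/b=\theta H+(1-\theta)(H+S_J/b')$. By the convexity of $\log\Tr\exp$ and H\"older's inequality,
\[
\E\big(\mathbf 1_E\Tr\e^{H+S_J/b}\big)\le\PP(E)^\theta\exp(\Lambda_{b'}(S_J)/b)\le\e^{-33/4+7}\le1 .
\]
The contribution of the complement of $E$ is at most $\e^{g/b}\,\E\Tr\e^{H+Z/b}\le25\e^{1/40}\le26$. This completes the induction. \epf

\subsection{End of the proof of Theorem \ref{t:two}}

\noindent{\it Step 1: cells and groups.} Partition $\{1,\dots,n\}$ from left to right into intervals, called cells. A cell is closed as soon as it contains an interval $J$ with $\|a_J\|>(20g)^2$. Let $m$ be the number of cells.

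Every cell but the last ends with such an interval $J$, so its length exceeds $g$. Hence $m\le2^\ell$. Separating these terminal intervals produces a partition with at most $2m-1$ elements, so $W\ge(400g^2-48\tau^2)(m-1)$. In particular,
\begin{equation}\label{cells}
m\le1+W/g^2 .
\end{equation}
Adding one point to $J$ changes $\|a_J\|^{1/2}$ by at most $1$. So $\|a_J\|\le(21g)^2$ for every interval inside a cell. By \eqref{varadd}, $\|a_J\|\le(22g)^2k$ for every interval that meets at most $k$ cells. With $\rho=1760g$, Proposition \ref{p:jn} gives, for such an interval,
\begin{equation}\label{integr}
\Lambda\big(\pm S_J/(\rho\sqrt k)\big)\le4 .
\end{equation}

For $k$ a power of two, a $k$-group is a nonempty set obtained as the union of all cells whose ranks lie in $(ik,(i+1)k]$, for some integer $i\ge0$. If $k\ge2$, a $k$-group is either a $k/2$-group or the union of two of them. The second case occurs for at most $2m/k$ groups.

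Fix $t>0$ with $\eta:=4\rho t\le1$. Let $k_1$ and $k_2$ be the largest powers of two not exceeding $\eta^{-1}$ and $\eta^{-2}$ respectively. For a $k$-group $J$ with $k\ge k_1$, let $A_J$ be the sum of $a_{J'}$ over the $k_1$-groups $J'\subset J$, and put
\[
Y_J=S_J-\tfrac t2A_J,\qquad\varphi(J)=\max(\Lambda(tY_J),0).
\]

\noindent{\it Step 2: Taylor expansion.} Let $H'$ be self-adjoint with $\Tr\e^{H'}\le1$, and let $\mathcal D_r$ be the $r$-th derivative of $\Tr\exp$ at $H'$. We use three standard facts, valid for self-adjoint arguments:
\[
|\mathcal D_r(A_1,\dots,A_r)|\le\prod_i\|A_i\|,\qquad\mathcal D_2(A,A)\le\Tr(\e^{H'}A^2),\qquad|\Tr\e^{A+{\rm i}B}|\le\Tr\e^A .
\]
The first follows from Duhamel's formula and H\"older's inequality for Schatten norms. The second is the inequality between the logarithmic and arithmetic means, in an eigenbasis of $H'$. The third follows from Jensen's inequality, in an orthonormal basis that triangularizes $A+{\rm i}B$.

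Let $J$ be a $k$-group with $k\le k_2$. Let $R$ be either $0$ or the remainder in a splitting of $J$ given by Lemma \ref{l:split}. Consider the entire function
\[
F(z,z')=\E\Tr\exp(H'+zS_J-z'R)=\sum_{p,q\ge0}F_{pq}z^pz'^q .
\]
By \eqref{integr}, Lemma \ref{l:split} and the convexity of $\Lambda$, we have $|F|\le\e^4$ when $|z|\le1/(2\rho\sqrt k)$ and $|z'|\le1/(2\rho)$. Cauchy's estimates give
\begin{equation}\label{cauchy}
|F_{pq}|\,t^{p+q}\le\e^4(\eta\sqrt k/2)^p(\eta/2)^q,\qquad\text{where }\eta\sqrt k\le1 .
\end{equation}

\noindent{\it Step 3: the $k_1$-groups.} Let $J$ be a $k_1$-group and $\Tr\e^H=1$. Take $H'=H-t^2a_J/2$ and $R=0$, so that $F(t,0)=\E\Tr\e^{H+tY_J}$. The term of degree one vanishes. The terms of degree zero and two add up to at most
\[
\Tr\e^{H'}+\tfrac{t^2}2\Tr(\e^{H'}a_J)\le\Tr\e^H=1,
\]
by the convexity of $\Tr\exp$. The term of degree three is at most $Ck_1\eta^3$: use Lemma \ref{l:add} to reduce to single cells, and then \eqref{cauchy} with $k=1$. The remaining terms add up to at most $C\eta^4k_1^2$, by \eqref{cauchy}. Therefore
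\begin{equation}\label{bottom}
\varphi(J)\le C\eta^2 .
\end{equation}

\noindent{\it Step 4: from $k_1$ to $k_2$.} Let $k_1<k\le k_2$, and let $J=J_1\cup J_2$ be a $k$-group made of two $k/2$-groups. Let $\Tr\e^H=1$. Take $H'=H-t^2A_J/2$, and $R$ from Lemma \ref{l:split}. Since $A_J=A_{J_1}+A_{J_2}$,
\[
F(t,0)=\E\Tr\e^{H+tY_J},\qquad F(t,t)\le\exp(\varphi(J_1)+\varphi(J_2)).
\]
In $F(t,0)-F(t,t)$, the terms of total degree zero and one vanish. Second and third moments are additive over independent centered summands. By Lemma \ref{l:add}, the terms of total degree two and three thus contribute at most $C\eta^2$. All the other terms have $q\ge1$ and $p+q\ge4$, and by \eqref{cauchy} they contribute at most $C\eta^4k^{3/2}$. Hence
\[
\varphi(J)\le\varphi(J_1)+\varphi(J_2)+C(\eta^2+\eta^4k^{3/2}).
\]
Summing over the groups and over the powers of two $k\in(k_1,k_2]$, and using \eqref{bottom}, we obtain
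\begin{equation}\label{middle}
\sum_{k_2\text{-groups }J}\varphi(J)\le C\eta^2\Big(\frac m{k_1}+1\Big)+C\sum_k\frac mk(\eta^2+\eta^4k^{3/2})\le C(m\eta^3+\eta^2).
\end{equation}

\noindent{\it Step 5: above $k_2$.} For $1\le i\le\ell$, let $h_i=10/c+2^{-i/2}g$. Then $\sum_ih_i\le3g$. If a $2^ik_2$-group $J$ splits into $J_1$ and $J_2$, then Lemma \ref{l:split} and \eqref{holder} give, for any $b>0$,
\[
\Lambda_{b+h_i}(Y_J)\le\Lambda_b(Y_{J_1})+\Lambda_b(Y_{J_2})+242\cdot2^{i/2}g .
\]
For groups that do not split, we use the monotonicity of $\Lambda_b$. Start from $b=1/t$. After $\ell$ steps, the only group is $\{1,\dots,n\}$. The added terms total at most $\sum_i(2m/(2^ik_2))\,242\cdot2^{i/2}g\le Cm\eta^2g$. Writing $A=A_{\{1,\dots,n\}}$, we deduce from \eqref{middle} that
\[
\Lambda_{1/t+3g}\big(S_n-\tfrac t2A\big)\le\frac Ct(m\eta^3+\eta^2).
\]
By \eqref{varadd}, $\|A\|\le\sigma^2+8\tau^2m/k_1\le\sigma^2+Cg^2m\eta$. Put $u=t/(1+3gt)$ and use \eqref{cells}. For $0<u\le1/(Cg)$, we get
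\[
\log\E\Tr\e^{uS_n}\le\log d+\frac{u^2\sigma^2}{2(1-3gu)}+Cu^3gW+Cu^2g^2 .
\]
Lemma \ref{l:tail} now applies with $w=\sigma^2$, $\delta=0$ and $B=CgW/\sigma^2$. Since $g\le120\gamma$, the theorem is proved. \epf

\section{Proof of Theorem \ref{t:three}}\label{s:three}

\subsection{Proof of (i)}

At each dyadic scale we add mass to the configuration $(1,\dots,1)$. We do so by a signed perturbation that disappears as soon as one short window is left unobserved.

\subsubsection{Construction}

Put $A=80(1+c)$ and $w_j=\exp(-A2^j/j)$. Let $\delta_j$ be the point mass at $(1,\dots,1)\in\{-1,1\}^{2^j}$. We construct probability measures $\mu_j$ on $\{-1,1\}^{2^j}$ such that, for $j\ge1$,
\begin{equation}\label{hyp}
\mu_j\ge\tfrac12\,\mu_{j-1}\otimes\mu_{j-1}\qquad\text{and}\qquad\mu_j\ge w_j\delta_j .
\end{equation}
For $j<80$ we take the uniform measure, which satisfies \eqref{hyp}.

For $j\ge80$, let $q=q_j\ge4$ be the power of two in $(j/40,j/20]$, and let $j'=j-\log_2q\ge j/2$. Cut $\{1,\dots,2^j\}$ into $q$ consecutive windows of length $2^{j'}\in[20\cdot2^j/j,\,40\cdot2^j/j)$. Define
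\begin{equation}\label{defmu}
\mu_j=\mu_{j-1}\otimes\mu_{j-1}+w_j(\delta_{j'}-\mu_{j'})^{\otimes q}.
\end{equation}
This signed measure has total mass one. Its last term equals $w_j\sum_T(-1)^{|T|}\pi_T$, where $T$ runs over the sets of windows. Here $\pi_T$ is the product of $\mu_{j'}$ on the windows in $T$ and of $\delta_{j'}$ on the others.

Let $T\ne\emptyset$. The windows outside $T$ form at most $2|T|$ intervals. Decompose each of these into its maximal dyadic blocks. It has at most two blocks of each length $2^i$, and $j'\le i<j$. Moreover,
\[
2\sum_{j'\le i<j}2^i\Big(\frac1i-\frac1j\Big)\le\frac4{j^2}\sum_{i<j}2^i(j-i)\le\frac{8\cdot2^j}{j^2}.
\]
So the lengths $2^{i_1},2^{i_2},\dots$ of all these blocks satisfy
\[
\sum_r\frac{2^{i_r}}{i_r}\le\frac{2^j-|T|2^{j'}}j+\frac{16|T|2^j}{j^2}\le\frac{2^j}j-\frac{2^j}{j^2}.
\]
These blocks and the windows in $T$ form a dyadic partition with at most $q$ elements. Use the first inequality of \eqref{hyp} at most $q$ times to reach this partition, and then the second on each block. This gives
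\[
\mu_{j-1}\otimes\mu_{j-1}\ge2^{-q}\Big(\prod_rw_{i_r}\Big)\pi_T\ge2^{-q}\e^{A2^j/j^2}w_j\pi_T\ge2^{q+1}w_j\pi_T .
\]
Hence $w_j\sum_{T\ne\emptyset}\pi_T\le\frac12\mu_{j-1}\otimes\mu_{j-1}$. It follows that $\mu_j\ge\frac12\mu_{j-1}\otimes\mu_{j-1}+w_j\delta_j$. So $\mu_j$ is a probability measure and satisfies \eqref{hyp}.

By \eqref{defmu}, the measures $\mu_j$ and $\mu_{j-1}\otimes\mu_{j-1}$ have the same marginal on any set of coordinates that misses a window. In particular, the $\mu_j$ are consistent and define a sequence $(X_i)_{i\ge1}$. Any two coordinates miss a window. By induction, the $X_i$ are therefore pairwise independent symmetric signs.

\subsubsection{The mixing rate}

Fix $k\ge1$. Let $b_j$ be the maximum over $r$ of the coefficient $\beta$, under $\mu_j$, between the coordinates $i\le r$ and the coordinates $i\ge r+k$. Then $b_j=0$ for $j<80$, and $\beta_k\le\sup_jb_j$.

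Under $\mu_{j-1}\otimes\mu_{j-1}$ these coefficients are at most $b_{j-1}$, because at most one half meets both sets of coordinates. If $k-1\ge80\cdot2^j/j$, the omitted coordinates contain a window, so $b_j\le b_{j-1}$. Otherwise we use that the perturbation in \eqref{defmu} has total variation at most $2^{q_j}w_j$. It changes the joint law and each of the two marginals by at most this amount. Hence
\[
b_j-b_{j-1}\le\tfrac32\,2^{q_j}w_j\le\tfrac32\,2^{q_j}\e^{-80\cdot2^j/j}\,\e^{-c(k-1)}\le2^{-j}\e^{-c(k-1)} .
\]
Summing over $j$ proves \eqref{beta}.

\subsubsection{The lower bound}

Choose $j$ with $2x\le2^j<4x$. Then $j\ge\frac12\log_2n$, so $w_j\ge\exp(-8Ax/\log_2n)$. If $2^j\ge n$, then $\PP(S_n=n)\ge w_j$. Otherwise, let $r=\lceil\log_2n\rceil$. By \eqref{hyp},
\[
\mu_r\ge\frac{w_j}n\,\delta_j\otimes\mu_j\otimes\mu_{j+1}\otimes\dots\otimes\mu_{r-1}.
\]
Under this product measure, $S_n-2^j$ is centered and has variance at most $n\le x^2$. By Cantelli's inequality, it is at least $-x$ with probability at least $1/2$. So $\PP(S_n\ge x)\ge w_j/(2n)$. Since $\log(2n)\le Cx/\log n$, part (i) follows. \epf

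\subsection{Proof of (ii)}

As in Adamczak's example \cite{Ad}, the deviation comes from rare long runs. Let $L=1+\lfloor\log(1+cn)/(2c)\rfloor$, so that $\gamma/3\le L\le\gamma$. Let $(\xi_i)_{i\in\mathbb Z}$ be independent, equal to each of $\pm1$ with probability $1/(2n)$, and equal to $0$ otherwise. Put
\[
X_i={\rm sign}(\xi_{i-L+1}+\dots+\xi_i),\qquad{\rm sign}(0)=0 .
\]
This sequence is strictly stationary and centered, and $\beta_k=0$ for $k\ge L$. For $k<L$, the past and the future share at most $L-1$ of the $\xi_i$. Resampling these gives
\[
\beta_k\le\frac{2(L-1)}n\le\frac{\log(1+cn)}{cn}\le(1+cn)^{-1/2}\le\e^{-c(L-1)} ,
\]
so \eqref{beta} holds. Since $\E X_i^2\le L/n$, we have $nv^2\le(2L-1)L\le2\gamma^2$.

Let $kL\le n/2$. There are $\binom{n-kL+k}k\ge(n/(2k))^k$ families of $k$ disjoint intervals of length $L$ in $\{1,\dots,n\}$. For each family, consider the event that $\xi_i=1$ at the $k$ left endpoints and $\xi_i=0$ at all other $i\in\{2-L,\dots,n\}$. These events are disjoint. Each has probability at least $(2n)^{-k}(1-1/n)^{2n}\ge(2n)^{-k}/16$, and on each of them $S_n=kL\ge k\gamma/3$. \epf

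\end{document}
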